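\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bs}{\backslash}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
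\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{A short proof of the integral formula\\ for automorphic Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Bruinier and K\"uhn expressed the integral of the automorphic Green's function of a Heegner divisor for $\Orth(2,p)$ by the logarithmic derivative of a coefficient of an Eisenstein series, and hence by Dirichlet $L$-functions. We give a short proof of their theorem in full generality. One truncation of the Siegel theta function yields the continuation of the Green's function, its residue, and an integrable majorant. The integral is then read off from the volume of a tube around the divisor.

\section{Introduction}

The archimedean part of the height of an orthogonal Shimura variety is made up of integrals of Green's functions, and such integrals produce logarithmic derivatives of $L$-functions. Here is an instance. The variety $X$ attached to the even unimodular lattice of signature $(2,10)$ carries a Borcherds product $\Psi$ of weight $252$, whose Petersson norm satisfies
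\begin{equation}\label{eq:example}
\frac{1}{\vol(X)}\int_X\log\|\Psi\|^2\,\Omega^{10}
=252\left(2\frac{\zeta'(-5)}{\zeta(-5)}+\frac{137}{60}\right).
\end{equation}
Formulas of this kind were found by Kudla \cite{Ku} for Borcherds products, and by Bruinier and K\"uhn \cite{BK} for the Green's function of an individual Heegner divisor. The purpose of this paper is to derive the theorem of Bruinier and K\"uhn directly from the series that defines the Green's function.

\bigskip

Let $(L,q)$ be an even lattice of signature $(2,p)$, with dual $L'$ and rank $r=p+2$, and put $\kappa=r/2$. We suppose that $p\geq2$ and that the Witt index of $L\otimes\Q$ is less than $p$. This covers all lattices admitted in \cite{BK}, and also the anisotropic ones with $p=2$. Let $X_L$ be the associated arithmetic quotient and $\Omega$ its K\"ahler form. A class $\beta\in L'/L$ and a negative $m\in\Z+q(\beta)$ determine a Heegner divisor $H(\beta,m)$ on $X_L$ and a Green's function $\Phi_{\beta,m}(v,s)$, which has a pole at $s=\kappa/2$. Its normalized constant term at this pole is called $G_{\beta,m}(v)$. Let $C(\beta,-m,s)$ be the coefficient of index $(\beta,-m)$ of the Eisenstein series of weight $\kappa$ attached to $L$. All definitions and normalizations are those of \cite{BK} and are recalled below.

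\begin{theorem*}
(Bruinier--K\"uhn; see Theorem \ref{thm:main}.) If $H(\beta,m)\neq0$, then $G_{\beta,m}$ is integrable and
\begin{equation}\label{eq:main}
\frac{2}{\deg H(\beta,m)}\int_{X_L}G_{\beta,m}(v)\,\Omega^p
=\frac{C'(\beta,-m,0)}{C(\beta,-m,0)}+\log(4\pi)-\Gamma'(1).
\end{equation}
For even $r$ this number is
\begin{equation}\label{eq:even}
2\frac{L'(\chi,1-\kappa)}{L(\chi,1-\kappa)}+2\frac{\sigma'(\kappa)}{\sigma(\kappa)}
+\log|mD_0^2|+\sum_{j=1}^{\kappa-1}\frac1j,
\end{equation}
and for odd $r$ it is
\begin{equation}\label{eq:odd}
4\frac{\zeta'(2-2\kappa)}{\zeta(2-2\kappa)}-2\frac{L'(\chi,3/2-\kappa)}{L(\chi,3/2-\kappa)}
+2\frac{\sigma'(\kappa)}{\sigma(\kappa)}+\log|4m/D_0^2|+\sum_{j=1}^{\kappa-1/2}\frac{2}{2j-1}.
\end{equation}
The discriminant $D_0$, its character $\chi$, and the divisor sum $\sigma=\sigma_{\beta,-m}$ are defined in section \ref{sect:eis}.
\end{theorem*}

Two methods of proof are in use. The one in \cite{BK} has three analytic steps. The continuation of $\Phi_{\beta,m}(v,s)$ and its residue come from its realization as a regularized theta lift and the resulting Fourier expansion \cite{Br1}. Its integral for $\Re(s)>\kappa/2$ comes from the spherical functions of Oda and Tsuzuki \cite{OT}. Finally, passing to the limit under the integral sign requires separate estimates at the boundary, for which two approaches are outlined. For Hilbert modular surfaces this method is carried out in \cite{BBK} and \cite{Bu}, with a direct unfolding in the second step. Kudla's method \cite{Ku} interchanges the integral over $X_L$ with a regularized theta integral, and then applies the Siegel--Weil formula and Stokes' theorem, while the degrees are found with the Kudla--Millson form. See \cite{BH} for a version with harmonic Maass forms and \cite{BZ} for a recent survey of the Siegel--Weil formula.

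Our proof needs no regularized lift, no Fourier expansion on $X_L$, no spherical functions, and no Siegel--Weil formula. Put $h=p/2$. The Green's function is a sum of shifts of the Dirichlet series
\[
Z(v,t)=\sum_{\lambda\in\beta+L,\ q(\lambda)=m}\left(1+\frac{q(\lambda_v)}{|m|}\right)^{-h-t},
\]
and we show that
\begin{equation}\label{eq:two}
\int_{X_L}Z(v,t)\,\Omega^p=\frac{h\deg H(\beta,m)}{t},
\qquad
Z(v,t)=-\frac{h\,C(\beta,-m,0)}{2t}+O(U(v))
\end{equation}
for small $t>0$, with an integrable function $U$. The first formula is the volume of a tube. For the second we write $Z(v,t)$ as an integral of the theta function, and subtract from the latter its constant term inside each Ford circle. The subtracted part does not depend on $v$ and produces the pole. The rest is square integrable on the modular curve, with norm $O(U(v))$. Formula \eqref{eq:main} follows from \eqref{eq:two} by dominated convergence.

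Apart from textbook formulas, we quote three classical facts: the theta transformation law \eqref{eq:theta}, the convergence of the theta integral \eqref{eq:weil}, and, for $p=2$ only, that $0$ is isolated in the spectrum of a modular curve.

Several of the ideas have earlier sources. Averaging a theta series over its majorants and dissecting along the Farey fractions is Siegel's method \cite{Si}, and the degree formula that we obtain on the way is a form of his theorem. A complete Eisenstein series is subtracted from the theta kernel in \cite[\S6.2]{Br2}. In signature $(2,1)$, series like $Z(v,t)$ are related to Selberg's Poincar\'e series in \cite{PSV}, and our treatment of $p=2$ uses Selberg's resolvent identity \cite{Se}. The decomposition of the Green's function into smooth pieces and their termwise integration appear for Hilbert modular surfaces in the work of Buck \cite{Bu}, who controls the leading piece by its Fourier coefficients. In \cite{SSTT} the circle method is applied to these Green's functions as $|m|\to\infty$. The Euler product in section \ref{sect:eis} and the closing comparison of Laurent expansions follow \cite{BKs} and \cite{BK}. Our contribution is Proposition \ref{prop:key}, which settles the continuation, the residue, and the passage to the limit in one step.

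\section{The Weil representation and the theta function}\label{sect:weil}

We fix $\beta$ and $m$, and write $n=-m$ and $h=p/2=\kappa-1$. Implied constants may depend on $L$, $\beta$, $m$. We put $e(z)=e^{2\pi iz}$ and take principal values of all powers. The variable on the upper half plane $\H$ is $\tau=x+iy$. Let $\Gamma_1=\Sl_2(\Z)$, and let $\Gamma_\infty$ be the subgroup generated by $\kzxz1101$.

The Weil representation $\rho_L$ of $\Mp_2(\Z)$ acts unitarily on $\C[L'/L]$, with orthonormal basis $(\frake_\gamma)$. For $M=\kzxz abcd\in\Gamma_1$ we write $\rho_L(M)$ for the image of $(M,\sqrt{c\tau+d})$. With $(\lambda,\lambda)=2q(\lambda)$ one has
\[
\rho_L\kzxz1101\frake_\gamma=e(q(\gamma))\frake_\gamma,\qquad
\rho_L\kzxz0{-1}10\frake_\gamma=\frac{i^{h-1}}{\sqrt{|L'/L|}}\sum_{\gamma'}e(-(\gamma,\gamma'))\frake_{\gamma'}.
\]
For even $p$ it factors through some $\Sl_2(\Z/N\Z)$. The rule
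\[
(f|M)(\tau)=(c\tau+d)^{-h}(c\bar\tau+d)^{-1}\rho_L(M)^tf(M\tau)
\]
defines an action of $\Gamma_1$ on functions $f=\sum f_\gamma\frake_\gamma$, since the sign of the square root cancels. The constant function $\frake_0$ is fixed by $\pm\Gamma_\infty$.

Let $\D$ be the space of positive definite planes $v$ in $V=L\otimes\R$. Denote by $\lambda_v$ and $\lambda_{v^\perp}$ the projections of $\lambda$ to $v$ and $v^\perp$, and by $Q_v(\lambda)=q(\lambda_v)-q(\lambda_{v^\perp})$ the majorant. We use the complex conjugate of the Siegel theta function,
\[
\theta(\tau,v)=\sum_{\lambda\in L'}e(-q(\lambda)x)\,e^{-2\pi yQ_v(\lambda)}\,\frake_{\lambda+L}.
\]
Poisson summation \cite[Theorem 4.1]{Bo} gives
\begin{equation}\label{eq:theta}
\theta|M=\theta\qquad(M\in\Gamma_1).
\end{equation}
This law determines the $\beta$-component $\rho_{0\beta}(M)$ of $\rho_L(M)^t\frake_0$. The result is a case of Shintani's formula \cite{Sh}.

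\begin{lemma}\label{lem:gauss}
For $c\neq0$ we have
\[
\rho_{0\beta}(M)=-\frac{(ic)^\kappa}{\sqrt{|L'/L|}}\,S(d/c),
\qquad\text{where}\quad
S(d/c)=|c|^{-r}\sum_{\lambda\in(\beta+L)/cL}e\big(dq(\lambda)/c\big).
\]
\end{lemma}

\begin{proof}
Let $\tau=-d/c+iy$ and $y\to0$. On each coset of $cL$ the series $y^\kappa\theta_\beta$ is a Riemann sum for a Gaussian integral, so $y^\kappa\theta_\beta\to S(d/c)/\sqrt{|L'/L|}$. On the other hand $c\tau+d=icy$ and $\theta(M\tau,v)\to\frake_0$, so \eqref{eq:theta} gives $y^\kappa\theta_\beta\to-(ic)^{-\kappa}\rho_{0\beta}(M)$.
\end{proof}

The product $S(d/c)e(nd/c)$ depends only on $d$ modulo $c$. For $c>0$ let $A(c)$ be its sum over the primitive residues $d$. For any functions $f_c$ on $\H$, subject to absolute convergence, the substitution $x\mapsto x-d/c$ gives
\begin{equation}\label{eq:unfold}
\int_0^1\sum_{c>0,\ (c,d)=1}S(d/c)f_c(\tau+d/c)\,e(-nx)\,dx
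=\sum_{c>0}A(c)\int_\R f_c(\tau)e(-nx)\,dx.
\end{equation}

\section{Eisenstein series}\label{sect:eis}

The Eisenstein series of weight $\kappa$ is given for large $\Re(s)$ by
\[
E_0(\tau,s)=\sum_{M\in\Gamma_\infty\bs\Gamma_1}(c\tau+d)^{-\kappa}\,\Im(M\tau)^s\rho_L(M)^t\frake_0.
\]
Its Fourier coefficient at $e(nx)\frake_\beta$ is written $C(\beta,n,s)\calW_s(4\pi ny)$, with the Whittaker function $\calW_s(y)=y^{-\kappa/2}W_{\kappa/2,(1-\kappa)/2-s}(y)$. We abbreviate $C(s)=C(\beta,n,s)$.

Let $d_\beta$ be the order of $\beta$, and let $N(a)$ count the $\lambda\in(\beta+L)/aL$ with $q(\lambda)+n\equiv0\pmod a$. For a prime $\ell$ put $w=1+2\ord_\ell(2d_\beta n)$ and
\[
L^{(\ell)}(X)=N(\ell^w)X^w+(1-\ell^{r-1}X)\sum_{\nu=0}^{w-1}N(\ell^\nu)X^\nu.
\]
Put $D=(-1)^{r/2}\det(L)$ for even $r$, and $D=2(-1)^{(r-1)/2}m\det(L)$ for odd $r$, where $\det(L)$ is the Gram determinant. Let $D_0$ be the discriminant of $\Q(\sqrt D)$ and $\chi$ its Kronecker character. The generalized divisor sum is
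\[
\sigma(s)=\prod_{\ell\mid2d_\beta^2n\det(L)}L^{(\ell)}(\ell^{1-\kappa-s})\cdot
\begin{cases}
(1-\chi(\ell)\ell^{-s})^{-1},&r\text{ even},\\
(1-\chi(\ell)\ell^{1/2-s})(1-\ell^{1-2s})^{-1},&r\text{ odd}.
\end{cases}
\]

\begin{proposition}\label{prop:eis}
We have $A(c)=O(c^{-2})$. The singular series $\frakS(s)=\sum_{c>0}A(c)c^{-s}$, which is therefore holomorphic for $\Re(s)>-1$, satisfies
\begin{align}
C(s)&=-\frac{2^{\kappa+1}\pi^{\kappa+s}n^{h+s}}{\sqrt{|L'/L|}\,\Gamma(\kappa+s)}\,\frakS(2s),\label{eq:C}\\
\frakS(s)&=\sigma(\kappa+s)\cdot
\begin{cases}
1/L(\chi,\kappa+s),&r\text{ even},\\
L(\chi,\kappa+s-1/2)/\zeta(2\kappa+2s-1),&r\text{ odd}.
\end{cases}\label{eq:euler}
\end{align}
\end{proposition}

\begin{proof}
In $E_0$ the terms for $M$ and $-M$ agree, and those with $c=0$ do not contribute to $C(s)$. Hence \eqref{eq:C} follows from Lemma \ref{lem:gauss}, from \eqref{eq:unfold} with $f_c(\tau)=y^s\tau^{-\kappa}|c\tau|^{-2s}$, and from the integral \cite[3.384.9]{GR}
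\[
i^\kappa y^s\int_\R\tau^{-\kappa}|\tau|^{-2s}e(-nx)\,dx
=\frac{2^\kappa\pi^{\kappa+s}n^{h+s}}{\Gamma(\kappa+s)}\calW_s(4\pi ny).
\]

By orthogonality of characters, $\sum_{c\mid a}A(c)=a^{1-r}N(a)$. In particular $A$ is multiplicative. Suppose that $\ell^\nu$ divides $q(\lambda)+n$, where $\nu\geq w$. Since $(\lambda,d_\beta\lambda)\equiv-2d_\beta n\pmod{\ell^\nu}$, the ideal $(\lambda,L)$ has $\ell$-order $j<\nu/2$. For $\mu\in L$ we get
\[
q(\lambda+\ell^{\nu-j}\mu)\equiv q(\lambda)+\ell^{\nu-j}(\lambda,\mu)\pmod{\ell^{\nu+1}}.
\]
So $\lambda+\ell^{\nu-j}L$ consists of solutions modulo $\ell^\nu$ with the same $j$, and the proportion $1/\ell$ of them are solutions modulo $\ell^{\nu+1}$. Thus $N(\ell^{\nu+1})=\ell^{r-1}N(\ell^\nu)$, that is, $A(\ell^{\nu+1})=0$. The Euler factor of $\frakS(s)$ at $\ell$ is therefore $L^{(\ell)}(\ell^{1-r-s})$.

If $\ell\nmid2d_\beta^2n\det(L)$, then $w=1$, and $N(\ell)$ is the number of points on the nondegenerate quadric $q=m$ over $\mathbb F_\ell$. The formula for this number \cite[Theorems 6.26, 6.27]{LN} says that $A(\ell)=-\chi(\ell)\ell^{-\kappa}$ for even $r$ and $A(\ell)=\chi(\ell)\ell^{1/2-\kappa}$ for odd $r$. This gives \eqref{eq:euler} and, as $r\geq4$, the bound for $A(c)$.
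\end{proof}

\section{Green's functions of Heegner divisors}\label{sect:green}

We identify $\D$ with one component of $\{[z]\in P(V\otimes\C);\ (z,z)=0,\ (z,\bar z)>0\}$, the plane $v$ being spanned by $\Re z$ and $\Im z$. Then $q(\lambda_v)=|(\lambda,z)|^2/(z,\bar z)$. The K\"ahler form is $\Omega=-\frac{i}{2\pi}\partial\bar\partial\log(z,\bar z)$. Let $\Gamma(L)$ be the group of automorphisms of $L$ that preserve this component and act trivially on $L'/L$. We put $X_L=\Gamma(L)\bs\D$ and $B=\int_{X_L}\Omega^p$.

Let $\Lambda=\{\lambda\in\beta+L;\ q(\lambda)=m\}$. The Heegner divisor $H=H(\beta,m)$ is the divisor on $X_L$, with rational coefficients, whose pullback to $\D$ is $\sum_{\lambda\in\Lambda}\lambda^\perp$. Its degree is $\deg H=\int_H\Omega^{p-1}$. Put
\[
T_\lambda(v)=1+\frac{q(\lambda_v)}{n}=-\frac{q(\lambda_{v^\perp})}{n},
\qquad
Z(v,t)=\sum_{\lambda\in\Lambda}T_\lambda(v)^{-h-t}.
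\]
From now on $s=\kappa/2+t$. For $\Re(t)>0$ and $v$ outside $H$, the Green's function is
\[
\Phi_{\beta,m}(v,s)=\frac{2\Gamma(h+t)}{\Gamma(\kappa+2t)}\sum_{\lambda\in\Lambda}
T_\lambda(v)^{-h-t}F\big(h+t,1+t,\kappa+2t;T_\lambda(v)^{-1}\big),
\]
where $F$ is the Gauss hypergeometric series. Its convergence and its continuation to $t=0$ are part of Theorem \ref{thm:int}. The normalization in \cite{BK} involves the function
\begin{align*}
\varphi(s)&=-\frac{(2/\pi)^t\,\Gamma(t+1/2)\,2^\kappa\pi^{\kappa+t}n^{h+t}}{\sqrt\pi\,(h+2t)\Gamma(1+t)\Gamma(h+t)}\sum_{c\neq0}|c|^{1-2s}H^*_c,\\
H_c^*&=\frac{e^{-\pi i\sgn(c)\kappa/2}}{|c|}\sum_{d\bmod c,\ (c,d)=1}\rho_{0\beta}\kzxz{*}{*}{c}{d}e(nd/c).
\end{align*}
Lemma \ref{lem:gauss} gives $H_c^*=-|c|^{\kappa-1}A(|c|)/\sqrt{|L'/L|}$. Hence, by \eqref{eq:C},
\begin{equation}\label{eq:phi}
\varphi(s)=-\frac{(2/\pi)^t\,\Gamma(t+1/2)\,(h+t)}{\sqrt\pi\,\Gamma(1+t)\,(h+2t)}\,C(t).
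\end{equation}

\begin{definition}
Let $\Phi_{\beta,m}(v)$ be the constant Laurent coefficient of $\Phi_{\beta,m}(v,s)$ at $s=\kappa/2$. The normalized Green's function is $G_{\beta,m}(v)=\frac14\big(L_{\beta,m}-\Phi_{\beta,m}(v)\big)$, where
\[
L_{\beta,m}=\varphi'(\kappa/2)+\varphi(\kappa/2)\big(\log(8\pi^2)-2\Gamma'(1)\big).
\]
\end{definition}

At $t=0$ the fraction in \eqref{eq:phi} has value $1$ and derivative $-\log(2\pi)-1/h$. Therefore
\begin{equation}\label{eq:L}
L_{\beta,m}=-C'(0)-C(0)\big(\log(4\pi)-1/h-2\Gamma'(1)\big).
\end{equation}

\subsection{A mean value formula}

The hypothesis on the Witt index enters only through the convergence criterion of Siegel and Weil (\cite[Proposition 8]{We}, see also \cite[Remark 2.4]{Ku}):
\begin{equation}\label{eq:weil}
\int_{X_L}\sum_{\lambda\in L'}e^{-Q_v(\lambda)}\,\Omega^p<\infty.
\end{equation}
This is a direct consequence of reduction theory. If the Witt index is $k$, then on a Siegel set with coordinates $a_1\gg\dots\gg a_k\gg1$ the sum is $O(a_1\cdots a_k)$ and the measure is $\prod_j a_j^{2j-r}\,da_j/a_j$, so the integral converges for $k<p$.

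\begin{lemma}\label{lem:mean}
i) The function
\[
U(v)=1+\sum_{\lambda\in L'\setminus\{0\}}Q_v(\lambda)^{-h/2}e^{-Q_v(\lambda)}
\]
is integrable over $X_L$.

ii) For every measurable $f\geq0$ on $[1,\infty)$,
\[
\int_{X_L}\sum_{\lambda\in\Lambda}f(T_\lambda(v))\,\Omega^p=h\deg H\int_1^\infty f(T)\,T^{h-1}\,dT.
\]
In particular $\int_{X_L}Z(v,t)\,\Omega^p=h\deg H/t$ for $t>0$.
\end{lemma}

\begin{proof}
We may replace $\Gamma(L)$ by a torsion free subgroup $\Gamma$ of finite index, since this multiplies the integrals over $X_L$ and $\deg H$ by the same factor. Let $a\geq0$, and let $\Sigma$ be a $\Gamma$-stable subset of $L'$ lying on the quadric $\{\xi\in V\setminus\{0\};\ q(\xi)=-a\}$. The functional
\[
\phi\longmapsto\int_{\Gamma\bs\Orth(V)}\sum_{\lambda\in\Sigma}\phi(g^{-1}\lambda)\,dg
\]
is an $\Orth(V)$-invariant measure on this quadric, locally finite by \eqref{eq:weil}. By Witt's theorem $\Orth(V)$ acts transitively, so it is a multiple of $d\xi/dq$. In the variables $u_+=q(\xi_v)$ and $u=-q(\xi_{v^\perp})$, the radial part of Lebesgue measure $d\xi$ is a multiple of $du_+\,u^{h-1}du$. As $q=u_+-u$, there is a finite constant $c_\Sigma$ such that
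\begin{equation}\label{eq:mean}
\int_{\Gamma\bs\D}\sum_{\lambda\in\Sigma}f(-q(\lambda_{v^\perp}))\,\Omega^p=c_\Sigma\int_a^\infty f(u)\,u^{h-1}du
\qquad\text{for all } f\geq0.
\end{equation}

i) For isotropic $\lambda$ we have $Q_v(\lambda)=-2q(\lambda_{v^\perp})$. By \eqref{eq:mean} with $a=0$, these vectors contribute a multiple of $\int_0^\infty u^{h/2-1}e^{-2u}du<\infty$. For the others $Q_v(\lambda)\geq|q(\lambda)|$ is bounded away from $0$, and \eqref{eq:weil} applies.

ii) By \eqref{eq:mean} with $a=n$, the formula holds up to a constant factor. To find the factor, let $f$ be the characteristic function of $[1,1+\varepsilon]$. The tube $\{T_\lambda\leq1+\varepsilon\}$ is a bundle of normal discs over $\lambda^\perp$, on whose base the stabilizer of $\lambda$ in $\Orth(V)$ acts transitively. So the left hand side unfolds to
\[
\sum_{\lambda\in\Gamma\bs\Lambda}\ \int_{\Gamma_\lambda\bs\{T_\lambda\leq1+\varepsilon\}}\Omega^p
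=\omega(\varepsilon)\sum_{\lambda\in\Gamma\bs\Lambda}\ \int_{\Gamma_\lambda\bs\lambda^\perp}\Omega^{p-1}
=\omega(\varepsilon)\deg H,
\]
where $\omega(\varepsilon)$ does not depend on $\lambda$. We must show that $\omega(\varepsilon)\sim h\varepsilon$ as $\varepsilon\to0$.

Choose an orthogonal basis $e_1,e_2,f_1,\dots,f_p$ of $V$ with $q(e_j)=1$, $q(f_j)=-1$ and $\lambda=\sqrt n\,f_p$. In the coordinates $z=e_1+ie_2+\sum z_jf_j+\frac14(\sum z_j^2)(e_1-ie_2)$ we have
\[
(z,\bar z)=4-2\sum|z_j|^2+\tfrac14\Big|\sum z_j^2\Big|^2,\qquad T_\lambda-1=\frac{4|z_p|^2}{(z,\bar z)}.
\]
Hence $\Omega=\frac1{2\pi}\sum dx_j\wedge dy_j$ at the origin, where $z_j=x_j+iy_j$. The normal disc there has radius $\sim\sqrt\varepsilon$ in the variable $z_p$, and thus $\Omega$-area $\sim\varepsilon/2$. Along $\lambda^\perp$, the form $\Omega^p$ is $p$ times the product of the normal part of $\Omega$ and the tangential part of $\Omega^{p-1}$. So $\omega(\varepsilon)\sim p\varepsilon/2$.
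\end{proof}

\subsection{The pole of the Dirichlet series}

\begin{proposition}\label{prop:key}
The series $Z(v,t)$ converges for $\Re(t)>0$. There is a $\delta\in(0,1/4)$ such that, for all $v\in\D$, the function
\[
Z(v,t)+\frac{h\,C(0)}{2t}
\]
extends holomorphically to $|t|<\delta$. It is $O(U(v))$ there, uniformly in $v$ and $t$.
\end{proposition}

\begin{proof}
For $f:\H\to\C[L'/L]$ put
\[
I(f)=\int_0^\infty\int_0^1f_\beta(\tau)\,e(-n\bar\tau)\,y^{h+t-1}\,dx\,dy.
\]
For $f=\theta$ the integral over $x$ selects the vectors of $\Lambda$, and for these $Q_v(\lambda)+n=2nT_\lambda(v)$. Therefore
\begin{equation}\label{eq:mellin}
Z(v,t)=\frac{(4\pi n)^{h+t}}{\Gamma(h+t)}\,I(\theta).
\end{equation}
By positivity, for real $t>0$ one side converges if the other does. We split
\[
\theta=\calE+R,\qquad \calE=\sum_{M\in\pm\Gamma_\infty\bs\Gamma_1}(\mathbf 1_{y>1}\,\frake_0)|M.
\]
The summands of $\calE$ live on the half plane $y>1$ and on the Ford discs $|c\tau+d|^2<y$, which are pairwise disjoint. Note that $\calE$ does not depend on $v$.

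\medskip
\emph{The integral $I(\calE)$.} The term $M=1$ contributes nothing, because $n\neq0$. To the others we apply Lemma \ref{lem:gauss} and \eqref{eq:unfold}, taking for $f_c$ the function $\tau^{-h}\bar\tau^{-1}$ restricted to $c^2|\tau|^2<y$. In polar coordinates $\tau=ue^{i\alpha}$, with $b=c^{-2}\sin\alpha$, we obtain
\[
I(\calE)=\frac{-i^\kappa}{\sqrt{|L'/L|}}\sum_{c>0}A(c)\int_0^\pi e^{i(1-h)\alpha}(\sin\alpha)^{h+t-1}\int_0^be(-n\bar\tau)\,u^{t-1}\,du\,d\alpha.
\]
This converges absolutely for $\Re(t)>0$. The inner integral equals
\[
\frac1t+\frac{b^t-1}{t}+\int_0^b\big(e(-n\bar\tau)-1\big)u^{t-1}\,du.
\]
Since $b\leq1$ and $|e(-n\bar\tau)-1|\leq2\pi nu$, the last two terms are holomorphic and $O(b^{-1/4})$ for $|t|\leq1/4$. As $\sum|A(c)|c^{1/2}<\infty$ and $h\geq1$, they contribute a holomorphic function on $|t|<1/4$. For the first term we use the mean value property:
\[
\int_0^\pi e^{i(1-h)\alpha}(\sin\alpha)^{h-1}d\alpha=(2i)^{1-h}\int_0^\pi(1-e^{-2i\alpha})^{h-1}d\alpha=(2i)^{1-h}\pi.
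\]
So $I(\calE)$ continues to $|t|<1/4$, with at most a simple pole at $t=0$. By \eqref{eq:C}, the resulting residue in \eqref{eq:mellin} is
\[
\frac{(4\pi n)^h}{\Gamma(h)}\cdot\frac{2^{1-h}\pi\,\frakS(0)}{\sqrt{|L'/L|}}=-\frac h2\,C(0).
\]

\emph{The integral $I(R)$.} Let $d\mu=y^{-2}dx\,dy$. By \eqref{eq:theta}, the function $y^{\kappa/2}|R|$ is $\Gamma_1$-invariant. On the standard fundamental domain $\calF$ we have $\calE=\mathbf 1_{y>1}\frake_0$, and so
\[
|R|\leq\mathbf 1_{y\leq1}+\sum_{\lambda\neq0}e^{-2\pi yQ_v(\lambda)}.
\]
Since $\int_{\sqrt3/2}^\infty y^{h-1}e^{-4\pi yQ}dy\ll Q^{-h}e^{-2Q}$ for $Q>0$, the triangle inequality gives
\begin{equation}\label{eq:norm}
\|y^{\kappa/2}R\|_{L^2(\calF,d\mu)}\ll U(v).
\end{equation}
The integrand of $I(R)$ is $y^{\kappa/2}R_\beta\cdot y^se(-n\bar\tau)\,d\mu$, where $s=\kappa/2+t$. The series
\begin{equation}\label{eq:poincare}
\sum_{M\in\pm\Gamma_\infty\bs\Gamma_1}\Im(M\tau)^{\Re(s)}e^{-2\pi n\Im(M\tau)}
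\end{equation}
is bounded on $\calF$, locally uniformly for $\Re(s)>1$, because the term $M=1$ is bounded and the others add up to $O(y^{1-\Re(s)})$. We fold the strip $0\leq x\leq1$ onto $\calF$ and apply \eqref{eq:norm} and the Cauchy--Schwarz inequality. This shows that $I(R)$ is absolutely convergent, holomorphic, and locally uniformly $O(U(v))$ for $\Re(s)>1$. This region contains $\Re(t)>0$. If $p>2$, it also contains a neighborhood of $t=0$, and we are done.

Let $p=2$. Then $yR_\beta$ is invariant under a principal congruence subgroup $\Gamma(N)$ with $N\geq3$ and $nN\in\Z$. For $\Re(s)>1$ we have
\[
I(R)=\frac1N\int_{\Gamma(N)\bs\H}yR_\beta\,P_s\,d\mu,\qquad
P_s(\tau)=\sum_{M\in(\Gamma_\infty\cap\Gamma(N))\bs\Gamma(N)}\Im(M\tau)^se(-n\overline{M\tau}).
\]
By \eqref{eq:norm} it suffices to continue $P_s$ holomorphically to $s=1$ as an element of $L^2(\Gamma(N)\bs\H)$. By \eqref{eq:poincare} it is holomorphic in this sense for $\Re(s)>1$, and by unfolding it is orthogonal to the constants. Applying $\Delta=y^2(\partial_x^2+\partial_y^2)$ termwise gives Selberg's identity
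\[
P_s=4\pi ns\,\big(s(s-1)-\Delta\big)^{-1}P_{s+1}.
\]
On the orthogonal complement of the constants, the spectrum of $\Delta$ does not contain $0$ (see \cite[Theorems 4.7, 7.3]{Iw}). So the right hand side is holomorphic near $s=1$.
\end{proof}

\subsection{Integrating the Green's function}

\begin{theorem}\label{thm:int}
For $v$ outside $H$, the series $\Phi_{\beta,m}(v,s)$ converges for $\Re(s)>\kappa/2$ and continues meromorphically to $s=\kappa/2$. The function $\Phi_{\beta,m}(v)$ is integrable, and
\[
2\deg H=-B\,C(0),\qquad
\int_{X_L}\Phi_{\beta,m}(v)\,\Omega^p=-2\deg H\,\Big(\frac1h+\Gamma'(1)\Big).
\]
\end{theorem}

\begin{proof}
Expanding the hypergeometric series gives
\[
\Phi_{\beta,m}(v,s)=\sum_{j\geq0}a_j(t)Z(v,t+j),\qquad
a_j(t)=\frac{2\,\Gamma(h+t+j)\,\Gamma(1+t+j)}{\Gamma(1+t)\,\Gamma(\kappa+2t+j)\,j!}.
\]
By Stirling's formula $a_j(t)=O(1/j)$, locally uniformly in $t$. For $v$ outside $H$ the numbers $T_\lambda(v)$ are bounded away from $1$, so $Z(v,t+j)$ decays geometrically in $j$, and the series converges. For $|t|\leq1/4$ the terms with $j\geq1$ are majorized by a multiple of
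\[
\sum_{j\geq1}j^{-1}Z(v,j-1/4).
\]
This function is finite outside $H$, and it is integrable by Lemma \ref{lem:mean}(ii). To the term $j=0$ we apply Proposition \ref{prop:key} and Lemma \ref{lem:mean}(i), noting that $a_0(0)=2/h$. We conclude that $\Phi_{\beta,m}(v,s)+C(0)/t$ is holomorphic in $|t|<\delta$ and has an integrable majorant independent of $t$. Its value at $t=0$ is $\Phi_{\beta,m}(v)$.

For real $t>0$ all terms are positive. Lemma \ref{lem:mean}(ii) and Gauss' evaluation of $F(a,b,c;1)$ give
\begin{align*}
\int_{X_L}\Phi_{\beta,m}(v,s)\,\Omega^p
&=h\deg H\sum_{j\geq0}\frac{a_j(t)}{t+j}
=\frac{2h\deg H}{t}\,\frac{\Gamma(h+t)}{\Gamma(\kappa+2t)}\,F(h+t,t,\kappa+2t;1)\\
&=\frac{2h\deg H}{t\,(h+t)\,\Gamma(1+t)}
=2\deg H\,\Big(\frac1t-\frac1h-\Gamma'(1)+O(t)\Big).
\end{align*}
By dominated convergence, the sum of this and $B\,C(0)/t$ tends to the finite limit $\int_{X_L}\Phi_{\beta,m}(v)\,\Omega^p$ as $t\to0$. Both formulas follow.
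\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $H(\beta,m)\neq0$.

i) The function $G_{\beta,m}$ is integrable, and
\[
\frac{2}{\deg H}\int_{X_L}G_{\beta,m}(v)\,\Omega^p=\frac{C'(0)}{C(0)}+\log(4\pi)-\Gamma'(1).
\]

ii) This number equals \eqref{eq:even} for even $r$ and \eqref{eq:odd} for odd $r$.
\end{theorem}

\begin{proof}
i) Theorem \ref{thm:int} shows that $C(0)\neq0$. Together with \eqref{eq:L} it gives
\[
B\,L_{\beta,m}=2\deg H\,\Big(\frac{C'(0)}{C(0)}+\log(4\pi)-\frac1h-2\Gamma'(1)\Big).
\]
Now subtract $\int_{X_L}\Phi_{\beta,m}(v)\,\Omega^p$ and divide by $2\deg H$.

ii) Let $\psi=\Gamma'/\Gamma$. By \eqref{eq:C}, the number in question is
\begin{equation}\label{eq:rhs}
2\frac{\frakS'(0)}{\frakS(0)}+\log(4\pi^2n)-\psi(\kappa)-\psi(1).
\end{equation}
Put $k=\lfloor\kappa\rfloor$. Since $m<0$ and $\det(L)$ has sign $(-1)^p$, the sign of $D_0$ is $(-1)^k$. The functional equation of $L(\chi,\cdot)$ therefore gives
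\begin{equation}\label{eq:fe}
-\frac{L'(\chi,k)}{L(\chi,k)}=\frac{L'(\chi,1-k)}{L(\chi,1-k)}+\log\frac{|D_0|}{2\pi}+\psi(k).
\end{equation}
The same holds for $\zeta$, with $1$ and $2k$ in place of $D_0$ and $k$. Inserting \eqref{eq:euler} and \eqref{eq:fe} into \eqref{eq:rhs} produces the logarithmic derivatives of $\sigma$, $L$, $\zeta$ that appear in \eqref{eq:even} and \eqref{eq:odd}.

For even $r$ the remaining terms are $\log(nD_0^2)+\psi(\kappa)-\psi(1)$, and $\psi(\kappa)-\psi(1)=\sum_{j=1}^{\kappa-1}1/j$. For odd $r$ they are
\[
\log(n/D_0^2)+4\psi(2k)-2\psi(k)-\psi(\kappa)-\psi(1)=\log(16n/D_0^2)+\psi(\kappa)-\psi(1),
\]
by the duplication formula $2\psi(2k)=\psi(k)+\psi(\kappa)+\log4$. Here $\psi(\kappa)-\psi(1)=-\log4+\sum_{j=1}^k2/(2j-1)$, which completes the proof.
\end{proof}

\section{An example}

Let $L$ be even unimodular of signature $(2,10)$, and take $\beta=0$ and $m=-1$. Then $\kappa=6$ and $D_0=1$, and only the prime $2$ occurs in $\sigma$. A vector with odd $q(\lambda)$ does not lie in $2L$. So $j=0$ in the proof of Proposition \ref{prop:eis}, and the lifting argument works from $\nu=1$ on. As $N(2)=2^{11}-2^5$, we find $L^{(2)}(X)=1-2^5X$ and $\sigma=1$. Hence
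\[
C(0)=-\frac{2^7\pi^6}{5!\,\zeta(6)}=-1008,\qquad \deg H=504\,B.
\]
This agrees with the fact that the Borcherds lift $\Psi$ of $E_4^2/\eta^{24}=e(-\tau)+504+\cdots$ has divisor $\frac12H$ and weight $252$, see \cite[Theorem 13.3]{Bo}. With the Petersson norm of \cite{BK} one has $\log\|\Psi\|^2=G_{0,-1}$, by \cite[Proposition 4.6]{BK}. Since $\sum_{j=1}^51/j=137/60$, Theorem \ref{thm:main} gives \eqref{eq:example}.

\end{document}
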